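\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PV}{\mathrm{P}\!\!}

\title{Analogue Hawking radiation in an exactly solvable Bose gas at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sonic horizon is expected to radiate phonons at a temperature fixed by its surface gravity, whatever the forces between the atoms. Published exact derivations of this effect rely on free fermions. We remove this restriction for the Calogero gas, whose Luttinger parameter $K$ takes any positive value and which reduces to the hard-core Bose gas at $K=1$. A zero-temperature beam flows over a parabolic barrier. When its Fermi energy is large compared with the surface gravity, we prove that the outgoing currents are distributed as the sum of the incoming phonon fields and of an independent field in the Unruh state. If no phonons are sent in, the currents are Gaussian and their excess noise has a Planck spectrum at the Hawking temperature, for every $K$. The correlation across the horizon is $K$ times that of the hard-core gas. The proof starts from the $N$-body Schr\"odinger equation, and covers flows lasting far beyond the time at which the hydrodynamic derivation breaks down.
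\end{abstract}

\maketitle

A horizon converts the vacuum fluctuations of a quantum field into thermal radiation~\cite{hawking}. Sound meets a horizon where a flow becomes supersonic, and the quantization of linearized hydrodynamics then predicts a flux of phonons~\cite{unruh81}. For a fluid moving to the left with velocity $v_f<0$ and sound speed $c_s$, their temperature is
\begin{equation}
k_BT_H=\frac{\hbar\kappa}{2\pi}\,,\qquad \kappa=\frac{d(v_f+c_s)}{dx}\bigg\vert_{v_f+c_s=0}.
\label{TH}
\end{equation}
The interactions enter only through $\kappa$. The argument, however, uses hydrodynamics outside its domain. An emitted wave, traced back in time, shrinks exponentially and soon becomes shorter than the distance between atoms~\cite{jacobson}.

For weakly interacting condensates this difficulty is treated in Bogoliubov theory, which retains dispersion but neglects the interactions among excitations~\cite{macher}, and a thermal spectrum has been reported in experiments~\cite{denova}. Exact many-body results concern free fermions. Giovanazzi traced the emission to quantum reflection on a smooth barrier~\cite{giovanazzi}. Parola, Tettamanti and Cacciatori solved the flow of hard-core bosons over such a barrier, and obtained both the temperature~(\ref{TH}) and the correlations across the horizon~\cite{ptc,tcp}. The same mechanism operates for fermions on an inverted parabola~\cite{morita} and on quantum Hall edges~\cite{stone,silva}. In all these works the state is a Slater determinant, and the thermal factor is a one-particle scattering probability. For interacting particles, the closest studies concern two anyons on a saddle~\cite{matthews}, a static correspondence between random matrices and Luttinger liquids with a horizon~\cite{franchini}, and an exact transport equation for the Calogero gas~\cite{bulchandani}. We have not found in the literature a many-body derivation of the spectrum radiated by a stationary interacting flow.

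In this Letter we give such a derivation for the Calogero gas, at every value of its coupling. We show that the outgoing currents consist of the incoming phonons, which propagate classically, and of a further field which is thermal at $T_H$ on each side of the horizon. This holds for the full probability distribution, and also when the incoming beam carries phonons. The method is to construct the resolvent of the operator that gives the late-time position of an atom, with an error smaller than any prescribed power of $N$.

\section{The model}

We consider $N$ bosons with inverse-square interactions~\cite{calogero,sutherland} on the barrier $-m\kappa^2x^2/2$. In units $\hbar=m=\kappa=1$,
\begin{equation}
H=\frac12\sum_j\left(-\partial_j^2-x_j^2\right)+\sum_{i<j}\frac{\lambda(\lambda-1)}{(x_i-x_j)^2}\,,\qquad \lambda>0\,,
\label{ham}
\end{equation}
and the wave function vanishes as $|x_i-x_j|^\lambda$ at contact. The Luttinger parameter is $K=1/\lambda$, and $\lambda=1$ gives hard-core bosons. The parabola is the top of the barrier $V_0/\cosh^2\alpha x$ of Ref.~\cite{ptc}, with $\kappa=\alpha\sqrt{2V_0/m}$. The thermal reflection coefficient found there in the smooth limit is that of the parabola.

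At density $n$ the sound speed is $c_s=\pi\lambda n$. The stationary Euler equations have the transonic solution
\begin{equation}
v_f+c_s=x\,,\qquad v_f-c_s=-\sqrt{x^2+2E_+}\,,
\label{euler}
\end{equation}
which carries a flux $KE_+/2\pi$ to the left. The horizon is at $x=0$, and Eq.~(\ref{TH}) predicts $k_BT_H=1/2\pi$. This is the prediction to be tested, and no use of hydrodynamics is made below.

We factor $\prod_{i<j}|x_i-x_j|^\lambda$ out of the wave function. States are then the symmetric elements of $\mathcal H=L^2(\mathbb R^N,\prod_{i<j}|x_i-x_j|^{2\lambda}dx)$. On them $H=\frac12\sum_j(p_j^2-x_j^2)$, where
\begin{equation}
p_j=-i\Big[\partial_j+\lambda\sum_{i\ne j}\frac{1-s_{ij}}{x_j-x_i}\Big]
\label{dunkl}
\end{equation}
are the Dunkl operators and $s_{ij}$ exchanges two coordinates~\cite{dunkl,poly}. We use two known facts. The $p_j$ are commuting self-adjoint operators on $\mathcal H$, with the Schwartz space as a core~\cite{dejeu}. The evolution generated by $\frac12\sum_j(p_j^2+x_j^2)$ preserves this space and rotates each pair $(x_j,p_j)$ as for an ordinary oscillator~\cite{rosler}.

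As for free fermions~\cite{akk}, we introduce
\begin{equation}
V_j=\frac{x_j-p_j}{\sqrt2}\,,\qquad U_j=\frac{x_j+p_j}{\sqrt2}\,.
\end{equation}
A rotation by $\pi/4$ gives a representation of $\mathcal H$ in which $V_j$ multiplies by a coordinate $v_j$, and $U_j$ is the operator~(\ref{dunkl}) in these coordinates. There $H=-\frac12\sum_j(U_jV_j+V_jU_j)$ generates dilations, so that
\begin{equation}
x_j(t)=\frac{e^{t}U_j+e^{-t}V_j}{\sqrt2}\,.
\end{equation}
The joint law of the rescaled positions $\sqrt2e^{-|t|}x_j(t)$ therefore tends to that of the $V_j$ in the past and to that of the $U_j$ in the future. An atom with $v>0$ comes from the right, and passes a distant point at the time $y=\ln v$, up to a constant. Let $u$ be the value of $U_j/\mu$, with $\mu$ an energy scale fixed below. The atom is reflected if $u>0$ and transmitted if $u<0$. It reaches a distant detector at the time $\tau=-\ln|u|$, again up to a constant.

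The detectors record the reflected and transmitted currents $I_R(\tau)$ and $I_T(\tau)$. We smear them with real functions $\varphi_R,\varphi_T$ that are analytic in a strip around the real axis and decay there faster than any exponential, such as Gaussian wave packets. Setting $\varphi(e^{-\tau})=\varphi_R(\tau)$ and $\varphi(-e^{-\tau})=\varphi_T(\tau)$, the observable is
\begin{equation}
I(\varphi)=\int(\varphi_RI_R+\varphi_TI_T)\,d\tau=\sum_j\varphi(U_j/\mu)\,.
\label{obs}
\end{equation}

\section{The incoming flow}

All the atoms come from the right. As a function of the arrival times, normalized in $L^2(dy)$, their wave function is
\begin{equation}
\psi\propto\prod_{i<j}|y_i-y_j|^\lambda\prod_j\,(L^2+y_j^2)^{-[\lambda(N-1)+1]/2}\,e^{-i\sigma\mu y_j}\,.
\label{psi}
\end{equation}
The corresponding unit vector of $\mathcal H$ is $\Phi=\psi\prod_jv_j^{-1/2}\prod_{i<j}|v_i-v_j|^{-\lambda}$ when all $v_j>0$, and zero otherwise. In the variables $\zeta_j=(L+iy_j)/(L-iy_j)$, the distribution $|\psi|^2dy$ is Dyson's circular ensemble with exponent $2\lambda$. This is the distribution of Sutherland's ground state on a ring~\cite{sutherland}. The mean incoming flux is thus exactly
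\begin{equation}
\bar\rho(y)=\frac{\rho}{1+y^2/L^2}\,,\qquad N=\pi\rho L\,.
\end{equation}
We set $\mu=\pi\lambda\rho$. Physically, for $|y|\ll L$ the beam fills the band between the energies $E_\pm=(\sigma\pm1)\mu$, measured from the top of the barrier. The condition for a horizon is that the top lies inside this band. We fix $\lambda>0$, $\sigma$ and $\gamma$, and let $N\to\infty$ with
\begin{equation}
|\sigma|<1\,,\qquad \sqrt\rho\le L\le\rho^\gamma\,.
\label{regime}
\end{equation}
The exponent $\gamma\geq1/2$ is arbitrary. The limit $\mu\to\infty$ is the counterpart of the smooth-barrier limit of Ref.~\cite{ptc}. When we observe the flow, at $\tau=O(1)$, it has been running for a time of order $L$. This is much longer than the time $\ln\mu$ in which a Hawking mode shrinks to the interatomic distance.

We need to control the fluctuation of the incoming current,
\[
\delta(g)=\int g(z)\,\delta(dz)=\sum_jg(y_j)-\int g\,\bar\rho\,dz\,.
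\]
Let $B(y)=(1+iy)/(1-iy)$ and $\delta_k=\delta(B^k)$. We claim that, for $k\geq1$, the $\delta_k$ converge with all their joint moments to independent complex Gaussians with $\langle|\delta_k|^2\rangle=Kk$, and that
\begin{equation}
\langle|\delta_k|^p\rangle^{1/p}\le C_p\,k^{2\gamma+2}\qquad\text{for all }k\ge1,\ p<\infty .
\label{moments}
\end{equation}

The proof follows the method of Ref.~\cite{jiang}. Let $P_n=\sum_j\zeta_j^n$. The Jack polynomials of parameter $K$ are orthogonal for the circular ensemble. They are also orthogonal for the measure in which the $P_n$ are independent complex Gaussians with $\langle|P_n|^2\rangle=Kn$. For a partition $\nu$ with $|\nu|\le N$, the ratio of the two squared norms is~\cite{macdonald,jiang}
\[
\prod_{(i,j)\in\nu}\frac{N+(j-1)K-(i-1)}{N+jK-i}\,.
\]
Each factor is $1+O(1/N)$ if $|\nu|\le N/2$. On polynomials of degree $d\le N/2$, the two scalar products therefore differ by $O(d/N)$ times the product of the norms.

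Now $B=(\zeta-b)/(1-b\zeta)$ with $b=(L-1)/(L+1)$. Writing $B^k=\sum_nB_{kn}\zeta^n$, we have $\delta_k=\sum_{n\ge1}B_{kn}P_n$. By conformal invariance of the Dirichlet integral, $\sum_nnB_{kn}\bar B_{ln}$ equals $k$ if $l=k$ and vanishes otherwise. Since $|B|\le3$ on the circle $|\zeta|=1+1/L$, we have $|B_{kn}|\le3^k(1+1/L)^{-n}$. For $k\le\sqrt\rho/4$ the series can thus be cut at $n=L\sqrt\rho=o(N)$, with an error smaller than any power of $N$. Comparing the two scalar products gives the Gaussian limit, and Eq.~(\ref{moments}) in this range. For larger $k$, Eq.~(\ref{moments}) follows from $|\delta_k|\le2N\le2\pi\rho^{\gamma+1}$.

We call \emph{functional} a finite sum of terms
\begin{equation}
G=\int F(z_1,\dots,z_m)\,\delta(dz_1)\cdots\delta(dz_m)\,,\qquad m\ge0\,,
\label{functional}
\end{equation}
where $F$ is a smooth function of the points $B(z_l)$ on the unit circle. Expanding $F$ in Fourier series has two consequences. First, $|G|$ is bounded by a norm of $F$ with finitely many derivatives, times $\mathcal N^m$, where
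\[
\mathcal N=1+\sum_{k\ge1}k^{-2\gamma-4}|\delta_k|
\]
has all its moments bounded uniformly in $N$. Second, for fixed $F$ the moments of $G$ converge to those computed with a Gaussian field $\delta$ of variance $K\sum_k|k||g_k|^2$, where $g=\sum_kg_kB^k$. By M\"obius invariance this variance is
\begin{equation}
\langle|\delta(g)|^2\rangle=\int\frac{d\omega}{2\pi}\,\frac{K|\omega|}{2\pi}\,|\hat g(\omega)|^2\,,\qquad \hat g(\omega)=\int g\,e^{-i\omega y}dy\,.
\label{vacuum}
\end{equation}
This is zero-temperature noise, so $\Phi$ contains no incoming phonons. The states $G\Phi$ contain finitely many, and in the limit the functionals span a Fock space with vacuum $G=1$.

For the term~(\ref{functional}), define $\nabla G(y)$ by differentiating $F$ in $z_l$, setting $z_l=y$, omitting $\delta(dz_l)$ and summing over $l$. Then $\partial G/\partial y_j=\nabla G(y_j)$. Let $\Pi_\pm$ project on the waves $e^{i\omega y}$ with $\pm\omega>0$. For a Schwartz function $g$, the function $\Pi_\pm g$ has the same expansion in powers of $1/y$ at both ends of the line, and so is smooth on the circle. The operators
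\begin{equation}
j_\pm(g)=\delta(\Pi_\mp g)\pm\frac{iK}{2\pi}\int dy\,g(y)\nabla
\label{jpm}
\end{equation}
therefore map functionals to functionals. Gaussian integration by parts shows that, in the limit, they are two independent Hermitian free fields, with $j_++j_-=\delta$ and
\begin{equation}
\langle j_\pm(y)j_\pm(y')\rangle=-\frac{K}{4\pi^2}\,\frac1{(y-y'\mp i0)^2}\,.
\label{jj}
\end{equation}
They describe the phonons of the band edges $E_\pm$.

\section{Barrier potential}

To find the outgoing state we compute the action of $(U_1/\mu-a)^{-1}$ on $G\Phi$, for $\mathrm{Im}\,a>0$. We look for the answer in the form $w(y_1)\Phi$, where $w(y)$ is a functional depending on the extra variable $y$. A similar treatment of Dunkl operators, acting on one variable and on a collective field, appears in Refs.~\cite{nazarov,sergeev}.

Three spaces of smooth functions of $y$ are needed, each with its natural seminorms. The space $\mathcal S$ consists of the functions that are $O(e^{-\epsilon|y|})$, with all their derivatives, for every $\epsilon<1/2$. The space $\mathcal B$ consists of the functions $r$ with $r'\in\mathcal S$, which have limits $r(\pm\infty)$. The space $\mathcal W$ consists of the $w\in\mathcal B$ such that $g=e^{-y}w$ lies in $\mathcal S$. A functional has values in one of these spaces if its kernels $F(y;z_1,\dots,z_m)$, and all their derivatives along the circles, are bounded in that space uniformly in the $z_l$ and in $N$. Each of its seminorms is then at most a constant times a power of $\mathcal N$.

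Let $w$ have values in $\mathcal W$. Applying Eq.~(\ref{dunkl}) to $w(y_1)\Phi$ gives, with $y=y_1$,
\begin{equation}
\frac{iU_1(w\Phi)}{\Phi}=g'+\frac g2+e^{-y}\nabla w-i\sigma\mu g-\frac{[\lambda(N-1)+1]\,y\,g}{L^2+y^2}+\lambda\sum_{i\ne1}q(y,y_i)\,,
\end{equation}
where the prime acts on the explicit argument only, and
\[
q(y,z)=\frac{g(y)}{y-z}-\frac{g(z)}{e^{y-z}-1}\,.
\]
This kernel is smooth, with $q(y,y)=g'+g/2$. We add and subtract the term $i=1$, split the sum into its mean and $\delta$, and use $\PV\int\bar\rho\,dz/(y-z)=Ny/(L^2+y^2)$, where $\mathrm P$ denotes the principal value. The result is the exact identity
\begin{equation}
\mu^{-1}U_1(w\Phi)=(A_0w+\mu^{-1}A_1w)(y_1)\,\Phi\,,
\label{exact}
\end{equation}
with
\begin{align}
A_0w&=-\sigma g+\frac i\pi\,\PV\int\frac{g(z)\,dz}{e^{y-z}-1}\,,\\
A_1w&=-i\lambda\int q(y,z)\,\delta(dz)-ie^{-y}\nabla w+Dw\,,\label{A1}\\
Dw&=-i(1-\lambda)\Big[g'+\frac g2-\frac{y\,g}{L^2+y^2}\Big]+i\lambda\,\PV\int\frac{(\bar\rho(z)-\rho)\,g(z)\,dz}{e^{y-z}-1}\,.\nonumber
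\end{align}

The operator $A_1$ maps functionals with values in $\mathcal W$ to functionals with values in $\mathcal B$ that vanish at $y=+\infty$. Indeed, the local terms and $e^{-y}\nabla w$ lie in $\mathcal S$. Since $L^2\ge\rho$, the function $\bar\rho-\rho$ and its derivatives are $O(1+z^2)$ uniformly in $N$, so $(\bar\rho-\rho)g\in\mathcal S$. Convolution with $\mathrm P\,1/(e^y-1)$ maps $\mathcal S$ to functions of $\mathcal B$ that vanish at $+\infty$.

It remains to examine $q$, which tends to $g(z)$ as $y\to-\infty$ and to $0$ as $y\to+\infty$. Derivatives along the circle are powers of $(1+z^2)\partial_z$. For $|y-z|\le2$, all derivatives of $q$ and of $g(z)$ are $O(e^{-\epsilon|y|})$, which absorbs the powers of $z$. For $|y-z|\ge1$, the derivatives of $(y-z)^{-1}$ along the circle are bounded by powers of $1+|y|$, which are absorbed by $g(y)$. In the same region the second term of $q$ differs from its limit at $y=\pm\infty$ by $O(e^{-\epsilon|z|}\min(1,e^{\pm(z-y)}))$. For $\pm y>0$ and any $0<\epsilon'<\epsilon$ this is $O(e^{-\epsilon'|y|}e^{-(\epsilon-\epsilon')|z|})$, and its derivatives obey the same bound. This proves the claim.

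The vector $w\Phi$ belongs to the domain of $U_1$. To see this, multiply it by $\prod_j\chi(y_j/n)$, where $\chi$ is smooth, compactly supported and equal to $1$ near the origin. The product is a Schwartz function of the $v_j$. The extra term in Eq.~(\ref{exact}) is $O(g/n)\Phi$, which vanishes as $n\to\infty$. As $U_1$ is closed, Eq.~(\ref{exact}) holds in $\mathcal H$.

We now invert $A_0-a$ by Carleman's method~\cite{musk}. We use the variable $v=e^y$, and all bounds on the half-line below also hold for the $y$-derivatives. Let
\[
\mathcal CF(\xi)=\frac1{2\pi i}\int_0^\infty\frac{F(v)\,dv}{v-\xi}\,,
\]
with boundary values $\mathcal C_+F-\mathcal C_-F=F$. These are convolutions in $y$, which preserve any bound $O(v^\beta)$ with $-1<\beta<0$. Put $b_\pm=av+\sigma\pm1$ and $C=2\,\mathcal Cg$. The equation $(A_0-a)w=r$ is then equivalent to
\begin{equation}
C_\pm-r=b_\pm\,g\,.
\label{RH}
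\end{equation}
Both $b_\pm$ lie in the upper half-plane. With principal logarithms, we define
\begin{equation}
\theta=\ln b_+-\ln b_-\,,\qquad X=e^{\mathcal C\theta}\,,\qquad J=\frac1{X_+}-\frac1{X_-}\,,
\end{equation}
so that $X_+/X_-=b_+/b_-$. At infinity $\theta$ and $J$ are $O(1/v)$, and $X=1+O(|\xi|^\beta)$ for every $\beta>-1$. At the origin, the horizon condition $|\sigma|<1$ gives $\mathrm{Im}\,\theta(0)=-\pi$. Hence $X$ is $(-\xi)^{-\theta(0)/2\pi i}$ times a function bounded above and below, and $|X|$ vanishes as $|\xi|^{1/2}$.

For $r\in\mathcal B$ we set
\begin{equation}
C=X\,\mathcal C(Jr)\,,\qquad g=\frac{C_+-r}{b_+}\,,\qquad \mathcal R_ar=v\,g\,.
\label{inverse}
\end{equation}
The function $(C_\pm-r)/X_\pm$ is the same on both sides of the cut, so Eq.~(\ref{RH}) holds with both signs. In particular $C_+-C_-=2g$. Since $C$ is bounded at the origin and vanishes at infinity, Liouville's theorem gives $C=2\,\mathcal Cg$. Thus $(A_0-a)\mathcal R_ar=r$.

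The same theorem gives $\mathcal CJ=1/X-1$. For $r=1$ we obtain $C=1-X$ and
\begin{equation}
w_0=\mathcal R_a1=-\frac{v\,X_\pm}{b_\pm}\,,
\end{equation}
which belongs to $\mathcal W$ and tends to $-1/a$ at $+\infty$. If instead $r(-\infty)=0$, then $Jr=O(v^\beta)$ for every $\beta\in(-1,0)$. It follows that $C_\pm$ is $O(v^{1/2+\beta})$ at the origin and $O(v^\beta)$ at infinity. Therefore $\mathcal R_a$ maps $\mathcal B$ continuously into $\mathcal W$, with $\mathcal R_ar(+\infty)=-r(+\infty)/a$. If $r(+\infty)=0$, comparing the $1/\xi$ terms of $2\,\mathcal Cg=X\,\mathcal C(Jr)$ as $\xi\to-\infty$ gives
\begin{equation}
\int\mathcal R_ar\,dy=\frac12\int_0^\infty J\,r\,dv\,.
\label{sumrule}
\end{equation}

The resolvent can now be built by iteration. Let
\[
w^{(0)}=G\,w_0\,,\qquad w^{(n+1)}=-\mathcal R_aA_1w^{(n)}\,,\qquad w=\sum_{n<M}\mu^{-n}w^{(n)}\,.
\]
All the $w^{(n)}$ have values in $\mathcal W$, and for $n\ge1$ they have values in $\mathcal S$. By Eq.~(\ref{exact}),
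\[
(U_1/\mu-a)\,w\Phi=G\Phi+\mu^{-M}(A_1w^{(M-1)})\,\Phi\,.
\]
The last term has norm $O(\mu^{-M})$, and the resolvent has norm at most $1/\mathrm{Im}\,a$. We choose $M\ge\gamma+2$, so that the error remains small after summing over the $N$ atoms:
\begin{equation}
\sum_j(U_j/\mu-a)^{-1}G\Phi=\sum_jw(y_j)\,\Phi+O(1/\mu)\,.
\end{equation}
For $n\ge1$ we have $\sum_jw^{(n)}(y_j)=\rho\int w^{(n)}dy+O(1)$, up to powers of $\mathcal N$. Hence the terms with $n\ge2$ are $O(1/\mu)$ in norm. The term $n=0$ is $G\int w_0\bar\rho+G\,\delta(w_0)$. By Eq.~(\ref{sumrule}), the term $n=1$ is
\begin{equation}
-\frac K{2\pi}\int_0^\infty J\,A_1(Gw_0)\,dv+O(1/\mu)\,.
\label{first}
\end{equation}

This integral is elementary. For a function $f(u)$ write
\begin{equation}
f_\pm(y)=f\big(-(\sigma\pm1)e^{-y}\big)\,.
\label{edges}
\end{equation}
These are its values along the classical trajectories of energy $E_\pm$. For $f=(u-a)^{-1}$ we have $f_\pm=-v/b_\pm=w_0/X_\pm$. With $g_0=w_0/v$, and using $\mathcal CJ=1/X-1$,
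\[
J\,g_0\,dv=(f_+-f_-)\,dy\,,\qquad w_0(z)\,\PV\int_0^\infty\frac{J\,dv}{v-e^z}=\pi i\,(f_++f_--2w_0)(z)\,.
\]
We insert the three terms of Eq.~(\ref{A1}) in Eq.~(\ref{first}). The first gives $G\,\delta(h-w_0)$, with
\[
h(z)=\frac{f_+(z)+f_-(z)}2+\frac i{2\pi}\,\PV\int\frac{f_+(y)-f_-(y)}{y-z}\,dy\,.
\]
The second gives $(iK/2\pi)\int(f_+-f_-)\nabla G\,dy$. The third gives $G$ times a bounded number independent of $G$. Altogether,
\begin{equation}
\sum_jf(U_j/\mu)\,G\Phi=\Big[c_NG+\delta(h)\,G+\frac{iK}{2\pi}\int(f_+-f_-)\nabla G\,dy\Big]\Phi+O(1/\mu)
\label{key}
\end{equation}
in norm, where $c_N=\int w_0\bar\rho\,dy+O(1)$ is a number independent of $G$.

\section{Hawking radiation}

Following Unruh's choice of modes~\cite{unruh76}, we write the detector function as $\varphi=f+\bar f$ on the real axis, with $f$ analytic in the lower half-plane:
\begin{equation}
f(u)=\frac1{2\pi i}\int\frac{\varphi(a)\,da}{u-a}\,,\qquad f(0)=\frac i{2\pi}\int(\varphi_R-\varphi_T)\,d\tau\,.
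\label{split}
\end{equation}
Since $\varphi_R$ and $\varphi_T$ are analytic, the two halves of the contour can be turned into rays in the upper half-plane. Moving $a$ along a ray only rescales $\mathcal R_a$ and conjugates it by a translation of $y$. The constants in Eq.~(\ref{key}) therefore grow at most as powers of $|a|^{\pm1}$, while $\varphi(a)$ decays faster than any such power. So Eq.~(\ref{key}) holds for this $f$, with $w_0$ replaced by the corresponding superposition $w_f$.

We first find the mean flow. For a single resolvent, $2g_0+\theta$ is integrable in $v$. Its Cauchy transform is $1-X+\ln X=o(1/\xi)$, so its integral vanishes. This says that
\[
\int\Big[w_0(y)-\frac12\int_{\sigma-1}^{\sigma+1}f(-se^{-y})\,ds\Big]dy=0\,,
\]
and by linearity the same holds for $w_f$. Since $w_f(+\infty)=f(0)$ is imaginary, $\mathrm{Re}\,w_f$ lies in $\mathcal S$. Taking the expectation of Eq.~(\ref{key}) with $G=1$, we get
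\begin{equation}
\langle I(\varphi)\rangle_\Phi=\frac K{2\pi}\Big[\,|E_-|\int\varphi_R\,d\tau+E_+\int\varphi_T\,d\tau\Big]+O(1)\,.
\label{mean}
\end{equation}
The flow is stationary, and the transmitted flux is that of the transonic solution~(\ref{euler}).

To describe the fluctuations, let $\Theta(u)$ be a third free field, independent of $j_\pm$, whose vacuum $\Omega$ has
\begin{equation}
\langle\Theta(u)\Theta(u')\rangle=-\frac K{4\pi^2}\,\frac1{(u-u'+i0)^2}\,.
\label{TT}
\end{equation}
Since $|u|=e^{-\tau}$ is the Kruskal coordinate of the horizon, $\Omega$ is the Unruh state. Our main result is the following.

\medskip
\noindent\emph{Let $\lambda>0$ and let $N\to\infty$ as in Eq.~(\ref{regime}). Let $G$ be a fixed functional of unit norm in the Gaussian limit, and suppose that $\int\varphi_R=\int\varphi_T$. In the normalized state $G\Phi$, the law of $I(\varphi)-\langle I(\varphi)\rangle_\Phi$ converges, with its mean and variance, to the law of}
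\begin{equation}
\mathcal I(\varphi)=j_-(\varphi_-)+j_+(\varphi_+)+\Theta(\varphi)
\label{main}
\end{equation}
\emph{in the state $G\otimes\Omega$.}
\medskip

The condition on $\varphi$ holds for any pair of detectors that is blind at zero frequency. By linearity, the convergence is joint for finitely many $\varphi$. According to Eq.~(\ref{edges}), $\varphi_-(y)=\varphi_R(y-\ln(1-\sigma))$ and $\varphi_+(y)=\varphi_T(y-\ln(1+\sigma))$. Thus the lower edge of the band is reflected and the upper edge is transmitted, each with its classical delay. The field $\Theta$ is the Hawking radiation, and its state does not depend on the phonons sent in.

To prove the result, note that $f(0)=0$, so that $f_\pm$ are Schwartz functions and $h=\Pi_-f_++\Pi_+f_-$. Define
\[
Z_N=\sum_jf(U_j/\mu)-c_N\,,\qquad Z=j_+(f_+)+j_-(f_-)\,,\qquad G_n=Z^nG\,.
\]
The $G_n$ are fixed functionals. Comparing Eq.~(\ref{key}) with Eq.~(\ref{jpm}) gives, for each $n$,
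\begin{equation}
\|Z_NG_n\Phi-G_{n+1}\Phi\|\to0\,.
\label{step}
\end{equation}
The case $G=1$ also shows that $\langle Z_N\rangle_\Phi\to0$. Hence $I(\varphi)-\langle I(\varphi)\rangle_\Phi=Z_N+Z_N^\dagger+o(1)$.

The operator $Z_N$ is a function of the commuting $U_j$, so it has a law on the complex plane. These laws are tight, by Eq.~(\ref{step}). Let $\chi_\Lambda=\chi(|Z_N|/\Lambda)$, where the cutoff $\chi$ equals $1$ on $[0,1]$ and decreases to $0$. Since $\chi_\Lambda Z_N^k$ is bounded uniformly in $N$, Eq.~(\ref{step}) gives
\[
\chi_\Lambda(Z_N^nG-G_n)\Phi\to0\,,\qquad \|(1-\chi_\Lambda)G_n\Phi\|\le\frac{\|Z_NG_n\Phi\|}\Lambda=O(1/\Lambda)\,.
\]
Any limit point $\mathfrak m$ of the laws therefore satisfies
\[
\int\chi(|z|/\Lambda)^2\,\bar z^{\,m}z^n\,d\mathfrak m=\langle G_m,G_n\rangle+O(1/\Lambda)\,,
\]
with the Gaussian scalar product on the right. Letting $\Lambda\to\infty$, first for $m=n$, shows that the moments of $\mathfrak m$ are $\langle G_m,G_n\rangle$.

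We now compute the same moments for the field~(\ref{main}). By Eqs.~(\ref{jj}) and~(\ref{edges}), the commutators of $j_-$ and $j_+$ for two test functions $\varphi,\tilde\varphi$ equal $(iK/2\pi)\int\varphi\,\partial_u\tilde\varphi\,du$, taken over $u>0$ and $u<0$ respectively. By Eq.~(\ref{TT}), the commutator of $\Theta$ is minus the same integral over the whole line. So all the $\mathcal I$ commute, and $\mathcal I(f)$ has a law on the complex plane. As $f$ is analytic in the lower half-plane, Eq.~(\ref{TT}) gives $\Theta(f)\Omega=0$. Therefore
\[
\mathcal I(f)^n(G\otimes\Omega)=G_n\otimes\Omega\,,
\]
and the moments of $\mathcal I(f)$ are also $\langle G_m,G_n\rangle$. The law of a free field in a state with finitely many quanta is determined by its moments. Hence $Z_N$ converges in law to $\mathcal I(f)$, and $Z_N+Z_N^\dagger$ to $\mathcal I(\varphi)$. Finally, $\|Z_NG\Phi\|^2\to\langle G_1,G_1\rangle$, which is the second moment of the limit. So $|Z_N|^2$ is uniformly integrable, and the mean and variance converge as well. This completes the proof.

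The upstream detector sees $\Theta_R(\tau)=e^{-\tau}\Theta(e^{-\tau})$. From Eq.~(\ref{TT}),
\begin{equation}
\langle\Theta_R(\tau)\Theta_R(0)\rangle=-\frac K{16\pi^2\sinh^2\frac{\tau-i0}2}=\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau}\,\frac K{2\pi}\,\frac\omega{1-e^{-2\pi\omega}}\,.
\end{equation}
This is a free field in thermal equilibrium at $k_BT_H=1/2\pi$. For $G=1$ the limiting currents are Gaussian. Adding the vacuum noise~(\ref{jj}) of the band edge and restoring the units, the spectral density of each current is
\begin{equation}
S(\omega)=\frac{K|\omega|}{2\pi}\,(1+n_\omega)\,,\qquad n_\omega=\frac1{e^{2\pi|\omega|/\kappa}-1}\,.
\label{planck}
\end{equation}
It exceeds the incoming noise~(\ref{vacuum}) by exactly the Planck occupation at the temperature~(\ref{TH}). The coupling affects only the prefactor.

\section{The correlation function}

The downstream detector sees $\Theta_T(\tau)=e^{-\tau}\Theta(-e^{-\tau})$. For $G=1$ the fields $j_\pm$ are uncorrelated, so the whole correlation between the two currents comes from $\Theta$. By Eq.~(\ref{TT}), its connected part is
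\begin{equation}
\langle I_R(\tau)I_T(\tau')\rangle_c=-\frac{K\kappa^2}{16\pi^2}\,\frac1{\cosh^2\frac{\kappa(\tau-\tau')}2}\,,
\label{cross}
\end{equation}
which has the shape predicted by the gravitational analogy~\cite{balbinot}. Its Fourier transform is
\begin{equation}
S_{RT}(\omega)=-\frac{K|\omega|}{2\pi}\sqrt{n_\omega(1+n_\omega)}\,.
\end{equation}
This is the value for Hawking quanta and partners produced in a pure two-mode squeezed state. The ratio $S_{RT}/S$ equals $-e^{-\pi|\omega|/\kappa}$, so it gives the temperature without any knowledge of $K$.

The case $K=1$ provides a check. Multiplying the off-diagonal correlation of Ref.~\cite{ptc} by the two asymptotic densities~\cite{tcp} gives $-\alpha^2/[16\pi^2\cosh^2(\alpha(x+x')/2)]$. The excitations involved travel at the speed $\kappa/\alpha$. Converting densities into currents and positions into arrival times then reproduces Eq.~(\ref{cross}).

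\section{Conclusions}

We have derived the Hawking effect from the Schr\"odinger equation of an interacting gas, for every value of the Luttinger parameter. The thermal spectrum and the correlations previously obtained for hard-core bosons are the case $K=1$ of Eqs.~(\ref{planck}) and~(\ref{cross}). Equation~(\ref{main}) gives in addition the full statistics of the currents, and shows that the spontaneous emission is unchanged by incoming phonons. No assumption was made on the short-wavelength modes from which the radiation seems to originate, although the age of the horizon can be any power of $\mu/\hbar\kappa$.

The result has definite limits. It uses the inverse-square interaction and the parabolic barrier, so it does not cover contact interactions at finite coupling, or the flat wings of a finite barrier. The duration of the flow grows together with the Fermi energy, instead of being sent to infinity first. Finally, the currents that we control commute with one another. Their correlations are those of entangled pairs, but a proof of entanglement would require a conjugate observable as well.

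\end{document}
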